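\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\begin{document}

\title{Exact classification and global continuation of bifurcations in the complete nonlinear model of fluid-conveying pipes supported at both ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stationary bifurcations of a vertical extensible pipe conveying fluid, pinned or clamped at both ends, are classified for arbitrary gravity and for all modes. The analysis uses the geometrically exact equations whose cubic truncation is the complete model of Paidoussis. Every critical velocity is shown to be simple. The type of the pitchfork is decided by exact thresholds of the axial stiffness, and the physically relevant threshold is estimated uniformly in the mode and in gravity. For slender pinned pipes the first branch is followed to large deflections. It consists of the only minimizers of the energy, and has no fold, secondary bifurcation or flutter instability.
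\end{abstract}

\section*{Introduction}

A pipe held at both ends loses its straight shape by divergence when the flow becomes fast enough. Whether it does so gradually or by a jump depends on the type of the pitchfork bifurcation, and hence on the nonlinear terms of the model. In the one-equation model of Holmes (1977, 1978) the bifurcation is supercritical and sustained flutter is impossible. The complete model of Semler et al.\ (1994) and Paidoussis (2003) couples the lateral and longitudinal deflections and allows both types.

Nikoli\'c and Rajkovi\'c (2006) applied the Lyapunov--Schmidt reduction to this model. With the help of approximations to Bessel functions they obtained conditions for each type in a high velocity and a low velocity limit. Modarres-Sadeghi and Paidoussis (2009) computed the buckled states from Galerkin discretizations. They typically found a supercritical pitchfork with no secondary instability, and also examined the possibility of a subcritical one. We know of no proof of these observations, and of no classification valid for arbitrary gravity.

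Related results exist in rod theory. Without gravity the stationary problem is that of the extensible elastica, whose buckling is known to be subcritical for very short rods (Magnusson et al., 2001; see also Neukirch et al., 2012). No novelty is claimed for that special case. The heavy inextensible elastica has been studied by perturbation and numerical methods (Wang, 1986; Vaz and Mascaro, 2005). Uniqueness of the minimizer of the pinned elastica, up to reflection, is known in the weightless case (Yoshizawa, 2022).

The present paper treats arbitrary gravity without approximation. Section 1 presents the equations. Section 2 gives the exact classification for all modes, which corrects the conditions of Nikoli\'c and Rajkovi\'c. It also shows that, in the range where the pipe is axially stable, a subcritical bifurcation requires large strains. Section 3 proves that the first branch of a slender pinned pipe remains stable up to velocities of the order of the axial wave speed. The longer calculations are placed in three appendices. Only planar configurations of the pipe are considered.

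\section{The complete nonlinear model}

\subsection{Equations of equilibrium}

We use the dimensionless quantities of Nikoli\'c and Rajkovi\'c (2006). The longitudinal and lateral deflections are $u(\xi)$ and $w(\xi)$, $0\le\xi\le1$. The flow velocity is $\rho$ and the axial stiffness is $\A$. The tension and pressure at the downstream end are $\Gamma$ and $\Pi$, and $\gamma$ is the gravity parameter, negative for upward flow. Integrals are over $[0,1]$, a bar denotes the mean, $\|\cdot\|$ is the $L^2$ norm, and $[y]_0^1=y(1)-y(0)$.

The stretch $\nu=1+\varepsilon$ and the angle $\theta$ are defined by
\[
1+u'=\nu\cos\theta,\qquad w'=\nu\sin\theta .
\]
The tension in the straight pipe is $T=\Gamma-\Pi+\gamma(1-\xi)$. Bending, stretching, weight and the centrifugal force of the fluid have the potential
\[
\E=\int\Big(\tfrac12\theta'^2+T\varepsilon+\tfrac12\A\varepsilon^2-\gamma u-\tfrac12\rho^2(\nu^2-1)\Big).
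\]
We introduce the effective compression $P$ and the effective axial stiffness $B$:
\begin{gather}
P=\rho^2-T=\lambda+p,\qquad p=\gamma(\xi-\tfrac12),\qquad \lambda=\rho^2-\Gamma+\Pi-\tfrac12\gamma,\notag\\
B=\A-\rho^2=S-\lambda,\qquad S=\A-\Gamma+\Pi-\tfrac12\gamma. \label{par}
\end{gather}
The constant $S$ does not depend on the velocity. Since the ends are fixed, $\int u'=0$ and $\gamma\int u=\int Tu'$. Hence
\begin{equation}
\E=\int\Big(\tfrac12\theta'^2+\tfrac12B\varepsilon^2-P\nu(1-\cos\theta)\Big),\qquad
\int\nu\cos\theta=1,\quad\int\nu\sin\theta=0. \label{en}
\end{equation}
With multipliers $H$ and $V$ for the two constraints, the equations of equilibrium are
\begin{align}
&\theta''+\nu\big((P-H)\sin\theta+V\cos\theta\big)=0,\label{eq1}\\
&B\varepsilon=P(1-\cos\theta)+H\cos\theta+V\sin\theta.\label{eq2}
\end{align}
At both ends $\theta'=0$ for a pinned pipe and $\theta=0$ for a clamped one. The straight pipe, $\theta=\varepsilon=H=V=0$, is always a solution. The problem is invariant under the reflection $(\theta,V)\to(-\theta,-V)$.

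\subsection{Relation to the model of Paidoussis}

Let $y=w'$ be of first order and $z=u'$ of second order. To fourth order, the integrand in (\ref{en}) is
\[
\tfrac12y'^2-y'(yz)'-y^2y'^2+\tfrac12B(z+\tfrac12y^2)^2-P(\tfrac12y^2-\tfrac12zy^2-\tfrac18y^4).
\]
Its Euler--Lagrange equations are
\begin{gather}
\big(y''+Py-(\A-T)(zy+\tfrac12y^3)-(yz)''-zy''+2yy'^2-2(y^2y')'\big)'=0,\notag\\
\big(Bz+\tfrac12(\A-T)y^2+yy''\big)'=0.\label{tr}
\end{gather}
These are the equations of the complete model as given by Nikoli\'c and Rajkovi\'c, once the repeated product $w''u'+u'w''$ printed there is read as $(u'w')'$.

Eliminating $z$ from (\ref{tr}) produces a term $y^2y''''/B$, of higher differential order than the linear part. The implicit function theorem therefore does not apply directly to the truncated system. For this reason all theorems below concern (\ref{en})--(\ref{eq2}). The cubic coefficient of the bifurcation equation depends only on the terms retained in (\ref{tr}).

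\section{Bifurcations from the straight configuration}

\subsection{Critical velocity}

For $B\ne0$, linearization gives $H=0$ and
\begin{equation}
\phi''+P\phi+v=0,\qquad\int\phi=0, \label{lin}
\end{equation}
with $\phi'=0$ (pinned) or $\phi=0$ (clamped) at both ends. The unknown constant $v$ is the lateral reaction of the supports. The critical values $\lambda_1\le\lambda_2\le\dots$ are the eigenvalues of the form $\int(y'^2-py^2)$ on functions of zero mean in $H^1$ or $H^1_0$, respectively. The critical velocities are given by
\[
\rho_n^2=\lambda_n+\Gamma-\Pi+\tfrac12\gamma .
\]

For $\gamma=0$ we write $\lambda_n=k_n^2$. The pinned modes are $\cos k\xi$ with $k=n\pi$. The clamped modes are $\sin k\xi$ with $k=2\pi,4\pi,\dots$, and $\cos k(\xi-\frac12)-\cos\frac k2$ with $\tan\frac k2=\frac k2$. All these eigenvalues are simple.

\begin{theorem}
For every real $\gamma$ and both kinds of support, each $\lambda_n$ is simple and $|\lambda_n-k_n^2|\le|\gamma|/2$. If $\gamma\neq0$, every mode has $v\ne0$.
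\end{theorem}

\begin{proof}
The inequality follows from the min--max principle, since $|p|\le|\gamma|/2$. A multiple eigenvalue would have a mode with $v=0$, so it suffices to exclude such a mode when $\gamma\ne0$. We use the classical quadratic identity for third order equations (Gregu\v s, 1987). Suppose $v=0$, and put $Y_1=\int_0^\xi\phi$ and $Y_2=\int_0^\xi Y_1$.

For clamped ends $Y_1'''+PY_1'=0$, with $Y_1=Y_1'=0$ at both ends. Multiplying by $Y_1$ and integrating gives $\frac12\gamma\int Y_1^2=0$.

For pinned ends, one integration of (\ref{lin}) gives $Y_2'''+PY_2'-\gamma Y_2=0$. At $\xi=1$ we have $Y_2'''=Y_2'=0$, and hence $Y_2(1)=0$. Thus $Y_2=Y_2'=0$ at both ends, and multiplication by $Y_2$ gives $\frac32\gamma\int Y_2^2=0$. In both cases $\phi\equiv0$.
\end{proof}

The Bessel-function mode of Nikoli\'c and Rajkovi\'c is obtained by setting the constant $v$ to zero. By Theorem 1 it cannot satisfy all the boundary conditions when $\gamma\neq0$. The true mode also contains a particular solution of the inhomogeneous Airy equation.

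\subsection{Normal form of the bifurcation equation}

Fix $n$, evaluate $P$ and $B$ at $\lambda=\lambda_n$, and normalize the mode by $\int\phi^2=2$. Define
\begin{gather}
\kappa=\tfrac12\int\phi'^2,\qquad f=\tfrac12P\phi^2+v\phi,\qquad W=v\int\phi^3,\notag\\
b=\frac{5\kappa+\lambda_n}{4}-\frac{3W}{16},\qquad D=\int(f-\kappa)^2,\qquad
B_n^\pm=\frac{b\pm\sqrt{b^2+4D}}{2}.\label{thr}
\end{gather}
These numbers depend only on $n$, $\gamma$ and the kind of support. Since $f=0$ at a zero of $\phi$ while $\kappa>0$, we have $D>0$. Hence $B_n^-<0<B_n^+$.

\begin{theorem}
Let $B=\A-\rho_n^2\ne0$. The equilibria near the straight pipe at $\rho_n$, other than the straight pipe itself, form one analytic curve, symmetric under reflection:
\begin{equation}
\theta=\mu\phi+O(\mu^3),\qquad\rho^2=\rho_n^2+\sigma\mu^2+O(\mu^4),\qquad
\sigma=B-b-\frac DB. \label{nf}
\end{equation}
\end{theorem}

\begin{proof}
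Eliminate $\varepsilon$ by (\ref{eq2}). Equation (\ref{eq1}), together with $\int\nu\sin\theta$ and $\int\nu\cos\theta-1$, defines an analytic map of $(\theta,H,V)\in C^2\times\mathbb R^2$ and $\lambda$, with $\theta$ subject to the boundary conditions. Its derivative at the straight state is
\[
(\theta,H,V)\mapsto\Big(\theta''+P\theta+V,\ \int\theta,\ H/B\Big).
\]
This operator is Fredholm of index zero. By Theorem 1 its kernel is spanned by $(\phi,0,v)$. Its range consists of the triples $(r_1,r_2,r_3)$ with
\begin{equation}
\int r_1\phi+vr_2=0. \label{solv}
\end{equation}
The $\lambda$-derivative of the operator maps $(\phi,0,v)$ to $(\phi,0,0)$, which violates (\ref{solv}). These are the hypotheses of the theorem of Crandall and Rabinowitz (1971), which yields a unique curve of nontrivial solutions tangent to the kernel. We parametrize it by $\mu=\frac12\int\theta\phi$. By symmetry, $\theta$ and $V$ are odd in $\mu$, while $\varepsilon$, $H$ and $\lambda$ are even.

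Write $\theta=\mu\phi+\mu^3\theta_3+\dots$, $V=\mu v+\mu^3V_3+\dots$, $\varepsilon=\mu^2e+\dots$ and $H=\mu^2H_2+\dots$. At second order $Be=f+H_2$ and $\int e=1$. Since $\int f=\kappa$,
\[
H_2=B-\kappa,\qquad e=1+\frac{f-\kappa}{B}.
\]
At third order
\begin{gather*}
\theta_3''+P\theta_3+V_3+(\sigma-H_2)\phi+e(P\phi+v)-\tfrac16P\phi^3-\tfrac12v\phi^2=0,\\
\int\big(\theta_3+e\phi-\tfrac16\phi^3\big)=0.
\end{gather*}
Condition (\ref{solv}) gives
\[
2\sigma=2H_2-2\int ef+\tfrac16\int P\phi^4+\tfrac23W .
\]
Here $\int ef=\kappa+D/B$. Identities (\ref{A1}) and (\ref{A3}) of Appendix A turn this expression into (\ref{nf}).
\end{proof}

For $\sigma\neq0$ the normal form is thus $\sigma\mu^3-(\rho^2-\rho_n^2)\mu=0$, with $\sigma=(B-B_n^+)(B-B_n^-)/B$. The following conditions are exact for every $n$ and $\gamma$.

\medskip
\noindent\textit{Supercritical condition:}
\begin{equation}
\A-\rho_n^2>B_n^+\qquad\text{or}\qquad B_n^-<\A-\rho_n^2<0.
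\end{equation}
\textit{Subcritical condition:}
\begin{equation}
0<\A-\rho_n^2<B_n^+\qquad\text{or}\qquad\A-\rho_n^2<B_n^-.
\end{equation}
At the two values $B=B_n^\pm$ higher order terms decide, and these are not computed here. For $B<0$ the pipe has already lost its axial stability, so the physically relevant threshold is $B_n^+$.

Nikoli\'c and Rajkovi\'c impose $w''=0$ at a pinned end instead of zero bending moment. The linear problem is unchanged, but at the ends $\theta_3'=-e'\phi=-\gamma\phi^3/(2B)$. The resulting boundary term in the solvability condition replaces $D$ in (\ref{nf}) by
\begin{equation}
D-\tfrac14\gamma[\phi^4]_0^1. \label{alt}
\end{equation}
The two conditions therefore give the same $\sigma$ in the absence of gravity.

\subsection{The role of gravitational effects}

For $\gamma=0$ and pinned ends, $b=\frac32k_n^2$ and $D=\frac12k_n^4$ by (\ref{A3}) and (\ref{A4}). Hence
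\[
B_n^+=c_*k_n^2,\qquad c_*=\frac{3+\sqrt{17}}4 .
\]
The same holds for the clamped modes $\sin k\xi$. The next result controls the effect of any amount of gravity on any mode. Let
\[
N=\max|P|=|\lambda_n|+\tfrac12|\gamma| .
\]

\begin{theorem}
There is an absolute constant $C$ such that, for all $n$ and $\gamma$,
\[
|B_n^+-c_*k_n^2|\le C|\gamma|\ \ \text{(pinned)},\qquad
|B_n^+-c_*k_n^2|\le C(1+|\gamma|)\ \ \text{(clamped)},
\]
and $B_n^+\le CN$. For the first mode and every $\gamma$,
\[
B_1^+<5N\ \ \text{(pinned)},\qquad B_1^+<6N\ \ \text{(clamped)}.
\]
\end{theorem}

The proof is given in Appendix B. It also shows that $B>CN$, for a suitable absolute constant, remains sufficient for supercriticality under the alternative (\ref{alt}).

The ratio $N/B$ is the largest strain needed to relieve the effective axial force $P$. For $B>0$, the first bifurcation can therefore be subcritical only if this strain exceeds $1/5$ in a pinned pipe or $1/6$ in a clamped one, whatever the weight, tension and pressure. The weightless first mode, used as a trial function, gives $\lambda_1\le k_1^2$, and Theorem 1 gives $\lambda_1>-|\gamma|/2$. Inserting these bounds leads to the sufficient conditions of Table 1.

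The low velocity condition of Nikoli\'c and Rajkovi\'c for the complete model (their Table 3) classifies a pipe with large $\A$ as subcritical. Theorems 2 and 3 show that such a pipe is supercritical, in agreement with the computations of Modarres-Sadeghi and Paidoussis (2009).

\section{The first branch at large deflections}

Throughout this section angles are counted modulo $2\pi$.

\subsection{The inextensible heavy pipe}

When $S$ is large the stretch is nearly uniform, $\nu\approx1/\delta$. The shape is then governed by the heavy elastica problem
\begin{equation}
K=\int\big(\tfrac12\theta'^2+\delta^{-1}p\cos\theta\big)\to\min,\qquad
\int\cos\theta=\delta,\quad\int\sin\theta=0. \label{K}
\end{equation}

\begin{theorem}
For pinned ends, every real $\gamma$ and every $0<\delta<1$, problem (\ref{K}) has exactly two minimizers $\pm\theta$. The constrained second variation at them is positive definite.
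\end{theorem}

The proof lets the tangent take values in a sphere of higher dimension. Writing an energy difference as a quadratic form is a device from the theory of harmonic maps and Ginzburg--Landau minimizers (Sandier and Shafrir, 1994; Ignat et al., 2020). The use of a spare coordinate to obtain positivity is familiar from semidefinite programming (Burer and Monteiro, 2003).

\begin{proof}
Minimize $K=\int(\frac12|t'|^2+\delta^{-1}px)$ over $t=(x,y_1,y_2,y_3)\in H^1([0,1];\mathbb S^3)$ with $\int t=\delta e_1$. A minimizer exists by the direct method. It is not constant, so the integral constraint is regular, and
\begin{equation}
t''+Rt=\delta^{-1}p\,e_1+m,\qquad t'(0)=t'(1)=0. \label{EL}
\end{equation}
Here $m$ is a constant vector and $R=|t'|^2+t\cdot(\delta^{-1}pe_1+m)$. In particular $t$ is analytic. Put $Q(z)=\int(z'^2-Rz^2)$, and let $Z$ be the space of functions with
\[
z''+Rz=m_z\ \ \text{(a constant)},\qquad z'(0)=z'(1)=0,\qquad\int z=0 .
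\]
An element of $Z$ is determined by $z(0)$ and $m_z$, so $\dim Z\le2$. Since $y_1,y_2,y_3\in Z$, a rotation about $e_1$ makes $y_3\equiv0$. The second variation in the direction $ze_4$ then gives
\begin{equation}
Q(z)\ge0\qquad\text{whenever }\int z=0. \label{pos}
\end{equation}
The functions of zero mean with $Q(z)=0$ are exactly the elements of $Z$.

We claim that $\dim Z\le1$. Green's formula for $x$ and $z\in Z$ gives $\delta^2m_z=\gamma\int\xi z$. If $\gamma=0$, then $m_z=0$ for all $z\in Z$ and the claim follows. If $\gamma\ne0$ and $\dim Z=2$, some $z\not\equiv0$ has $m_z=0$. It is a Neumann eigenfunction of $-d^2/d\xi^2-R$ with eigenvalue zero. Being orthogonal to $1$ and $\xi$, it changes sign at least twice. By Sturm's theorem there are then two negative eigenvalues. The span of their eigenfunctions contains a nonzero function of zero mean, which contradicts (\ref{pos}).

After a further rotation $t=(x,y,0,0)$, where $y\not\equiv0$ and $Z=\mathbb Ry$. Thus $t$ is planar and solves (\ref{K}). For any admissible $\tilde t$ put $d=\tilde t-t$. Equation (\ref{EL}) and the relations $\int d=0$, $t\cdot d=-\frac12|d|^2$ give
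\[
K(\tilde t)-K(t)=\tfrac12\sum_iQ(d_i).
\]
Every planar minimizer therefore has the form $(x+\alpha_1y,\ y+\alpha_2y)$. It has unit length and the zeros of $y$ are isolated, so
\[
2\alpha_1x+(2\alpha_2+\alpha_1^2+\alpha_2^2)y=0 .
\]
Integration gives $\alpha_1=0$, and then $\alpha_2=0$ or $\alpha_2=-2$.

Finally, a variation $\psi$ of $\theta$ is admissible when $\int\psi x=\int\psi y=0$, and its second variation is $Q(\psi x)+Q(\psi y)\ge0$. If this vanishes, then $\psi y\in\mathbb Ry$, so $\psi$ is constant. Then $\int\psi x=0$ forces $\psi=0$.
\end{proof}

\subsection{The extensible pipe}

We now minimize (\ref{en}) over all $\theta\in H^1$ (or $H_0^1$) and $\nu\in L^2$ with $\nu\ge0$. No restriction is placed on the size of the deflection.

\begin{theorem}
Let the ends be pinned, let $\gamma$ be arbitrary and let $0<\tau<1$. There is $S_0(\gamma,\tau)$ such that the following holds for all $S\ge S_0$.
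\begin{enumerate}
\item[(i)] For $\lambda\le\lambda_1$ the straight pipe is the only minimizer of $\E$.
\item[(ii)] For $\lambda_1<\lambda\le\tau S$ there are exactly two minimizers, which are mirror images. They are equilibria with $\nu>0$ and positive definite second variation.
\item[(iii)] These minimizers continue the first branch of Theorem 2 analytically. The length $\bar\nu$ of the pipe increases strictly with $\lambda$, and $1-1/\bar\nu=\lambda/S+O(1/S)$.
\end{enumerate}
For clamped ends the same is true if $\tau$ is sufficiently small, depending on $\gamma$.
\end{theorem}

The proof is given in Appendix C. For pinned ends the theorem covers velocities up to any fixed fraction of $\sqrt\A$, and buckled pipes whose length is any fixed multiple of the span. In this range the branch has no fold and no secondary bifurcation.

Flutter instability of the branch is also excluded, by the classical Kelvin--Tait argument. With viscous damping $\alpha>0$ and mass ratio $\beta$, a small displacement $X$ from a buckled minimizer obeys
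\[
\ddot X+2\sqrt\beta\rho\dot X'+\alpha\dot X+\E''X=0 .
\]
The Coriolis operator is skew because the ends are fixed. For a mode $Xe^{st}$, let $\E''(X)>0$ denote the value of the Hermitian form of $\E''$. Then $s\ne0$. Taking the inner product with $X$, dividing by $s$ and taking the real part gives
\[
\big(\|X\|^2+|s|^{-2}\E''(X)\big)\operatorname{Re}s=-\alpha\|X\|^2 .
\]
Every eigenvalue therefore has a negative real part.

\section{Conclusion}

For a supported extensible pipe, gravity never produces a multiple critical velocity. The type of each pitchfork is given by the sign of $B-b-D/B$, where $b$ and $D$ are integrals of the linear mode. The threshold $B_n^+$ equals $c_*k_n^2$ up to an error that is at most linear in gravity, uniformly in the mode. A subcritical first bifurcation is possible, but only at strains far outside the range of linear elasticity.

For slender pipes the supercritical picture holds globally among minimizers of the energy. The straight pipe is the unique minimizer up to the first critical velocity, and beyond it a single pair of stable buckled states takes over. The constants $C$ and $S_0$ have not been evaluated, and equilibria of higher energy are not excluded.

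\appendix
\numberwithin{equation}{section}
\section{Integral identities}

Let $\phi$ solve (\ref{lin}) with $\int\phi^2=2$, and put
\[
J=\int\phi^2\phi'^2,\qquad h=\tfrac12\phi'^2,\qquad E=f+h,\qquad\tilde E=E-2\kappa .
\]
Since $\phi\phi'=0$ at the ends, no boundary terms arise below. Multiplying (\ref{lin}) by $\phi$ and by $\phi^3$ gives
\begin{equation}
\int P\phi^2=2\kappa,\qquad\int P\phi^4=3J-W. \label{A1}
\end{equation}
Multiplying it by $\phi'$ gives $E'=\frac12\gamma\phi^2$. Thus $E$ is monotone, $[E]_0^1=\gamma$ and $\int E=2\kappa$. It follows that
\begin{equation}
|\tilde E|\le|\gamma|,\qquad\|\tilde E\|\le\tfrac12|\gamma|. \label{A2}
\end{equation}
Moreover,
\[
2\kappa=E(0)+\tfrac12\gamma\int(1-\xi)\phi^2=E(0)+\tfrac12\gamma-\kappa+\lambda ,
\]
so that $E(0)+E(1)=6\kappa-2\lambda$. The formula for $E'$ also gives $\int\phi^2E=E(0)+E(1)$. On the other hand, (\ref{A1}) gives $2\int\phi^2E=4J+W$. Hence $J=3\kappa-\lambda-\frac14W$, and
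\begin{equation}
2\kappa-\tfrac14(J+W)=\frac{5\kappa+\lambda}4-\frac{3W}{16}=b. \label{A3}
\end{equation}

Multiplying (\ref{lin}) by $\phi^2$ gives $2\int\phi\phi'^2=\int P\phi^3+2v$. Together with the definition of $E$, this yields $3\int\phi\phi'^2=2\int\phi\tilde E-2v$. The relation $\int\phi'^4=3\int\phi'^2(2f-v\phi)$ then becomes
\[
16\int h^2=12\int hE-2v\int\phi\tilde E+2v^2 .
\]
Substituting in $D=\int(E-h)^2-\kappa^2$, and using $\int h=\kappa$, we obtain
\begin{gather}
D=\tfrac12\kappa^2+\int\tilde E^2-\tfrac54\int h\tilde E+\tfrac18\Big(v^2-v\int\phi\tilde E\Big),\label{A4}\\
\int P\phi^3=\tfrac43\int\phi\tilde E-\tfrac{10}3v.\label{A5}
\end{gather}

\section{Estimates of the threshold}

Replacing $\xi$ by $1-\xi$ if necessary, assume $\gamma\ge0$. Let $\chi=0$ for pinned and $\chi=1$ for clamped ends. The letter $C$ denotes absolute constants, and $\lambda=\lambda_n$. By (\ref{A1}), $\kappa$ is a weighted mean of $P$. With Theorem 1 this gives
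\[
k_1^2\le\kappa\le N,\qquad|\kappa-\lambda|\le\tfrac12\gamma\le N,\qquad P(0)\le k_n^2\le P(1)\le N .
\]
Integration of (\ref{lin}) gives $v=-\int p\phi-[\phi']_0^1$. For clamped ends $\phi'^2=2E$ at the ends, so that
\[
([\phi']_0^1)^2\le4(E(0)+E(1))=24\kappa-8\lambda\le24N ,
\]
and also $N\ge4\pi^2$. Consequently
\begin{equation}
|v|\le\gamma/\sqrt6+\chi\sqrt{24N}\le1.6N. \label{B1}
\end{equation}
From (\ref{A2}) and (\ref{A4}), for every mode,
\begin{equation}
D\le\tfrac12\kappa^2+\tfrac14\gamma^2+\tfrac54\kappa\gamma+\tfrac18\big(v^2+|v|\gamma/\sqrt2\big)<5N^2. \label{B2}
\end{equation}

\medskip\noindent\textit{The first mode.} For $n=1$ the form $q(y)=\int(y'^2-Py^2)$ is nonnegative on admissible functions of zero mean. By (\ref{A1}), $q(\phi^2)=J+W$. Take $y=\phi^2-2\zeta$, where $\zeta$ is admissible and $\int\zeta=1$. Then $q(y)\ge0$ and (\ref{A3}) give
\[
b\le2\kappa-q(\phi^2,\zeta)+q(\zeta).
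\]
For pinned ends take $\zeta=1$. This gives $b\le4\kappa-\lambda\le4N$.

For clamped ends take $\zeta=6\xi(1-\xi)$. Then $q(\phi^2,\zeta)=\int\phi^2(12-P\zeta)\ge24-3N$ and $q(\zeta)=12-\frac65\lambda$. This gives $b\le2\kappa+3N-\frac65\lambda\le5N$.

By (\ref{B2}), $B^2-bB-D$ is positive at $B=5N$ in the first case and at $B=6N$ in the second. This proves the bounds on $B_1^+$.

\medskip\noindent\textit{All modes.} Let $U=\max|\phi|$ be attained at $\xi_*$. At this point $\phi'=0$ and $\phi\phi''\le0$, and $f=E\le4N$. Hence
\begin{equation}
\tfrac12P(\xi_*)U^2\le4N+|v|U,\qquad-P(\xi_*)U\le|v|. \label{B3}
\end{equation}

\textit{Case 1:} $\gamma<N/2$. Here $P>N/2$ everywhere, so (\ref{B1}) and (\ref{B3}) give $U\le C$. By (\ref{A5}),
\[
\Big|\lambda\int\phi^3\Big|\le C(\gamma+|v|),\qquad\text{whence}\qquad|W|\le C\,\frac{\gamma^2+v^2}{N}\le C(\gamma+\chi).
\]
Equations (\ref{A3}) and (\ref{A4}) now give
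\[
b=\tfrac32k_n^2+O(\gamma+\chi),\qquad D=\tfrac12k_n^4+O\big(N(\gamma+\chi)\big).
\]
Since $k_n^2>N/2$, we have $\sqrt D=k_n^2/\sqrt2+O(\gamma+\chi)$. The threshold $B_n^+$ is a Lipschitz function of $(b,\sqrt D)$, so $B_n^+=c_*k_n^2+O(\gamma+\chi)$.

\textit{Case 2:} $\gamma\ge N/2$. Here $\gamma>1$. Put $\Omega=\max(\min|P|,\gamma^{2/3})$, so that $\Omega\le2\gamma$. Choose a subinterval of $[0,1]$ of length $l=\Omega/(2\gamma)$ containing a minimum point of $|P|$. On it $|P|\le\frac32\Omega$, and we have $l^{-2}\le4\Omega$. Let $\zeta$ be a fixed smooth bump function, rescaled to this interval. From $v\int\zeta=-\int\phi(\zeta''+P\zeta)$ we get $|v|l\le C\Omega l^{1/2}$, that is,
\begin{equation}
v^2\le C\gamma\Omega. \label{B4}
\end{equation}

We claim that $U^2\le C\gamma/\Omega$. This follows from (\ref{B3}) and (\ref{B4}) if $|P(\xi_*)|\ge\Omega$, and from (\ref{B4}) alone if $\Omega U\le|v|$. In the remaining case $\Omega=\gamma^{2/3}$. On a subinterval of length $\frac12\gamma^{-1/3}$ with an end at $\xi_*$ we then have $|P|\le2\Omega$ and $|\phi''|\le3\Omega U$. Taylor's formula gives $|\phi|\ge\frac58U$ there. Since $\int\phi^2=2$, we get $U^2\le C\gamma^{1/3}=C\gamma/\Omega$.

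Thus $|W|\le2|v|U\le C\gamma$, so $|b|\le C\gamma$. Also $D\le20\gamma^2$ and $k_n^2\le2\gamma$. Hence $|B_n^+-c_*k_n^2|\le C\gamma$.

In both cases $B_n^+\le CN$, which completes the proof of Theorem 3. In both cases also $|b|\le CN$ and $\gamma U^4\le CN^2$, which justifies the remark about (\ref{alt}).

\section{Continuation of the first branch}

\noindent\textit{Rescaling.} The constraints give $\int\nu(1-\cos\theta)=\bar\varepsilon$. Therefore
\begin{equation}
\E=\tfrac12B\bar\varepsilon^2-\lambda\bar\varepsilon+\int\Big(\tfrac12\theta'^2-p\nu(1-\cos\theta)+\tfrac12B(\nu-\bar\nu)^2\Big). \label{C1}
\end{equation}
For $B>0$, minimizers exist by the direct method. A minimizer that is not straight has $\E\le0$, and so $0<\bar\varepsilon\le(2\lambda+|\gamma|)/B$. Define its amplitude $\mu>0$ by $\mu^2=1-1/\bar\nu$. For $\lambda\le\tau S$ and $S\ge|\gamma|/\tau$,
\[
\mu^2\le\mu_0^2:=\frac{3\tau}{1+2\tau}<1 .
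\]
Put $\theta=\mu\vartheta$, $V=\mu v$, $\Lambda=\lambda-H$ and $a=1/S$. Define
\[
s_\mu=\frac{\sin\mu\vartheta}{\mu},\qquad c_\mu=\frac{1-\cos\mu\vartheta}{\mu^2},\qquad g=p-(\Lambda+p)\cos\mu\vartheta+\mu^2vs_\mu .
\]
These are entire functions of $\mu^2$ and $\vartheta$. Equation (\ref{eq2}) reads $B\nu=S+g$. With $\omega=\nu/\bar\nu=(1+ag)/(1+a\bar g)$, the equilibrium problem becomes
\begin{gather}
(1-\mu^2)\vartheta''+\omega\big((\Lambda+p)s_\mu+v\cos\mu\vartheta\big)=0,\qquad\int\omega c_\mu=1,\quad\int\omega s_\mu=0,\label{C2}\\
\lambda=\mu^2S-(1-\mu^2)\bar g.\label{C3}
\end{gather}
For $\mu>0$ and $S+\bar g>0$ this is a smooth invertible change of variables. System (\ref{C2}) is analytic in $(\mu^2,a)$, including at $\mu=0$ and at $a=0$.

At $a=0$ it is the Euler--Lagrange system of
\[
I_\mu=\int\Big(\tfrac12\vartheta'^2-\frac{pc_\mu}{1-\mu^2}\Big),\qquad\int c_\mu=1,\quad\int s_\mu=0 .
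\]
The constraints are regular. Indeed, $s_\mu$ is nonzero with zero mean and $\cos\mu\vartheta$ has positive mean, so the two are linearly independent.

For $\mu=0$ this is the linear eigenvalue problem. By Theorem 1 its minimizers are the two normalized first modes $\pm\phi$, and the second variation is positive definite. For $\mu>0$ it is problem (\ref{K}) with $\delta=1-\mu^2$, to which Theorem 4 applies when the ends are pinned. At all these minimizers the linearization of (\ref{C2}) in $(\vartheta,\Lambda,v)\in C^2\times\mathbb R^2$ is injective. Being Fredholm of index zero, it is invertible.

\medskip\noindent\textit{Compactness.} Let $\mu_j\to\mu\le\mu_0$. Let $\vartheta_j$ be either minimizers of $I_{\mu_j}$, or rescaled minimizers of $\E$ with amplitudes $\mu_j$, $S_j\to\infty$ and $\lambda\le\tau S_j$. We show that, along a subsequence, $(\vartheta_j,\Lambda_j,v_j)$ solves (\ref{C2}) and converges in $C^2\times\mathbb R^2$ to a minimizer of $I_\mu$ and its multipliers. In the first case, set $\nu_j\equiv1/(1-\mu_j^2)$ and omit the terms containing $B_j$.

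Since the constraints are regular, there are $\hat\vartheta_j$, admissible for $I_{\mu_j}$, that converge in $H^1$ to a minimizer of $I_\mu$. Comparison in (\ref{C1}) with the configuration $\theta=\mu_j\hat\vartheta_j$, $\nu\equiv\bar\nu_j$ gives
\begin{equation}
\int\big(\tfrac12\vartheta_j'^2-p\nu_jc_{\mu_j}\big)+\frac{B_j}{2\mu_j^2}\|\nu_j-\bar\nu_j\|^2\le I_{\mu_j}(\hat\vartheta_j)\to\min I_\mu. \label{C4}
\end{equation}
We have $\nu_j\ge0$ and $\int\nu_jc_{\mu_j}=\bar\nu_j$, so the term containing $p$ is bounded. Hence $\|\vartheta_j'\|$ is bounded, and $\|\nu_j-\bar\nu_j\|\to0$ because $B_j\to\infty$.

At some point $c_{\mu_j}\le1$. After shifting $\theta_j$ by a multiple of $2\pi$, we have $|\vartheta_j|\le\pi/\sqrt2$ there. (No shift is needed for clamped ends.) A subsequence of $\vartheta_j$ therefore converges uniformly and weakly in $H^1$. The limit satisfies the constraints of $I_\mu$, and by (\ref{C4}) it is a minimizer.

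For large $j$ the functions $\nu_js_{\mu_j}$ and $\nu_j\cos\theta_j$ are linearly independent. The constraints can thus be restored by varying $\theta$ alone, and the multiplier rule applies. It shows that (\ref{eq1}) holds weakly and, in the second case, that $B_j\nu_j=\max(0,S_j+g_j)$.

Test (\ref{eq1}), divided by $\mu_j$, with two fixed functions. They can be chosen so that the resulting linear system for $(\Lambda_j,v_j)$ has an invertible limit. Thus $(\Lambda_j,v_j)$ converges and $g_j$ is bounded. For large $j$ we then have $\nu_j>0$, so (\ref{C2}) holds, and it gives convergence in $C^2$.

\medskip\noindent\textit{Proof of Theorem 5.} Apply the implicit function theorem at the minimizers of $I_\mu$. By compactness, the continued solutions are exactly the minimizers for nearby $\mu$. For pinned ends, the minimizers for $0\le\mu\le\mu_0$ therefore form two mirror curves, analytic in $\mu^2$. For clamped ends, the same argument at $\mu=0$ gives this conclusion when $\mu_0$, that is $\tau$, is small enough.

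The interval $[0,\mu_0]$ is compact. The implicit function theorem therefore continues both curves to all small $a$, uniquely within a fixed neighbourhood, and the linearization stays invertible. At $\mu=0$ we have $\omega\equiv1$, so the solution is still the first linear mode and $\lambda=\lambda_1$. By (\ref{C3}),
\begin{equation}
\frac{d\lambda}{d(\mu^2)}=S+O(1)>0 \label{C5}
\end{equation}
on the whole curve when $S$ is large. By the compactness step, for large $S$ every minimizer of $\E$ that is not straight lies on one of the two curves. Otherwise a sequence of exceptions would enter the neighbourhood of uniqueness.

Such a minimizer has $\lambda>\lambda_1$ by (\ref{C5}), which proves (i). For $\lambda>\lambda_1$ the straight pipe has negative second variation along the first mode, so the minimizers are buckled. By (\ref{C5}) their amplitude is determined by $\lambda$, so there are exactly two. Statement (iii) follows from (\ref{C3}), (\ref{C5}) and the local uniqueness in Theorem 2.

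It remains to consider the second variation, which is nonnegative at a minimizer. A null direction would solve the linearized equilibrium equations with $\lambda$ fixed. In the rescaled variables, invertibility shows that every solution of the linearized equations is a multiple of the tangent to the curve. By (\ref{C5}), $\lambda$ varies along this tangent, so the multiple is zero. This completes the proof of (ii). \qed

\section*{References}
\begingroup\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Burer, S., Monteiro, R. D. C., 2003. A nonlinear programming algorithm for solving semidefinite programs via low-rank factorization. Mathematical Programming 95, 329--357.

Crandall, M. G., Rabinowitz, P. H., 1971. Bifurcation from simple eigenvalues. Journal of Functional Analysis 8, 321--340.

Gregu\v s, M., 1987. Third Order Linear Differential Equations. Reidel, Dordrecht.

Holmes, P. J., 1977. Bifurcations to divergence and flutter in flow-induced oscillations: a finite dimensional analysis. Journal of Sound and Vibration 53, 471--503.

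Holmes, P. J., 1978. Pipes supported at both ends cannot flutter. Journal of Applied Mechanics 45, 619--622.

Ignat, R., Nguyen, L., Slastikov, V., Zarnescu, A., 2020. On the uniqueness of minimisers of Ginzburg--Landau functionals. Annales Scientifiques de l'\'Ecole Normale Sup\'erieure 53; arXiv:1708.05040.

Magnusson, A., Ristinmaa, M., Ljung, C., 2001. Behaviour of the extensible elastica solution. International Journal of Solids and Structures 38, 8441--8457.

Modarres-Sadeghi, Y., Paidoussis, M. P., 2009. Nonlinear dynamics of extensible fluid-conveying pipes, supported at both ends. Journal of Fluids and Structures 25, 535--543.

Neukirch, S., Frelat, J., Goriely, A., Maurini, C., 2012. Vibrations of post-buckled rods: the singular inextensible limit. Journal of Sound and Vibration 331, 704--720.

Nikoli\'c, M., Rajkovi\'c, M., 2006. Bifurcations in nonlinear models of fluid-conveying pipes supported at both ends. Journal of Fluids and Structures 22, 173--195. Statements cited here refer to arXiv:nlin/0509056.

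Paidoussis, M. P., 2003. Fluid-Structure Interactions: Slender Structures and Axial Flow, Volume 2. Elsevier Academic Press, London.

Sandier, E., Shafrir, I., 1994. On the uniqueness of minimizing harmonic maps to a closed hemisphere. Calculus of Variations and Partial Differential Equations 2, 113--122.

Semler, C., Li, G. X., Paidoussis, M. P., 1994. The non-linear equations of motion of pipes conveying fluid. Journal of Sound and Vibration 169, 577--599.

Vaz, M. A., Mascaro, G. H. W., 2005. Post-buckling analysis of slender elastic vertical rods subjected to terminal forces and self-weight. International Journal of Non-Linear Mechanics 40, 1049--1056.

Wang, C. Y., 1986. A critical review of the heavy elastica. International Journal of Mechanical Sciences 28, 549--559.

Yoshizawa, K., 2022. The critical points of the elastic energy among curves pinned at endpoints. Discrete and Continuous Dynamical Systems 42; arXiv:2103.11607.
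\endgroup

\section*{Tables}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
\textsc{Ends} & Exact threshold of $S$ for $\gamma=0$ & Sufficient condition for every $\gamma$\\ \hline
Pinned & $\frac14(7+\sqrt{17})\pi^2$ & $S>6\pi^2+5|\gamma|$\\ \hline
Clamped & $(7+\sqrt{17})\pi^2$ & $S>28\pi^2+6|\gamma|$\\ \hline
\end{tabular}
\end{center}
{\small Table 1. Conditions for a supercritical first bifurcation, with $S=\A-\Gamma+\Pi-\gamma/2$ and $B>0$. For $\gamma=0$ the bifurcation is supercritical above the threshold and subcritical below it.}

\end{document}
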